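# A necessary and sufficient condition for semiclassical spikes, with no growth restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$ and let $f$ be continuous with $f(t)=o(t)$ at $0$. We prove that $-\varepsilon^2\Delta v+V(x)v=f(v)$ has positive solutions concentrating at every potential well of level $m$ if and only if $-\Delta u+mu=f(u)$ has a positive radial Dirichlet solution in some ball. We also show that every change of type in the radial shooting problem produces concentrating solutions at minima, maxima and saddle points of $V$. The limit profile may be degenerate and need not have least energy.

## 1. Introduction

Let $N\ge3$ and $m>0$. We study
$$-\varepsilon^2\Delta v+V(x)v=f(v),\qquad v>0,\quad v\in H^1(\mathbb R^N).\tag{1.1}$$
Throughout, $V$ is continuous with $\inf V>0$, and
$$f\in C([0,\infty)),\qquad f(t)=o(t)\ \text{ as }t\to0^+.\tag{f}$$
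Put $f=0$ on $(-\infty,0)$ and $g(t)=f(t)-mt$. Let $F,G$ be the primitives of $f,g$ vanishing at $0$.

A *well at level $m$* is a set $M=\{x\in O:V(x)=m\}$, where $O$ is a bounded domain and $m=\inf_OV<\min_{\partial O}V$. A *spike family at $M$* consists of solutions $v_\varepsilon$ of (1.1), for all small $\varepsilon>0$, with maximum points $x_\varepsilon$ such that
$$\operatorname{dist}(x_\varepsilon,M)\to0,\qquad v_\varepsilon(x)\le Ce^{-c|x-x_\varepsilon|/\varepsilon}.\tag{1.2}$$
By elliptic estimates, $v_\varepsilon(x_\varepsilon+\varepsilon\,\cdot)$ then converges uniformly, along subsequences, to positive solutions of $-\Delta U=g(U)$. We call these the *profiles* of the family.

### Previous results

**Theorem A** (Byeon–Jeanjean [BJ]). *Assume (f), $|f(t)|=O(t^s)$ at infinity for some $s<\frac{N+2}{N-2}$, and $G(T)>0$ for some $T>0$. Then every well at level $m$ carries a spike family with least energy profiles.*

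Zhang, Chen and Zou [ZCZ] obtained the same conclusion for critical growth. With $2^*=\frac{2N}{N-2}$, they assume
$$\lim_{t\to\infty}\frac{f(t)}{t^{2^*-1}}=\kappa>0,\qquad f(t)\ge\kappa t^{2^*-1}+Ct^{p-1},\qquad \max\{2,2^*-2\}<p<2^*.\tag{1.3}$$

Later work went in two directions.

- Cup-length multiplicity at a well was proved in [CJT] for subcritical $f$. Gallo [Ga] proved it under (1.3), and noted that any $p\in(2,2^*)$ is allowed if $C$ is large.
- Maxima and saddle points of $C^1$ potentials were treated in [DPR, BT, CT, Z] for subcritical $f$, and in [ZZ2] for critical $f$.

These are sufficient conditions. They restrict the growth of $f$, and they produce profiles at the mountain pass level. Lyapunov–Schmidt reduction reaches other profiles, but it needs a smooth $f$ and usually nondegeneracy. See Dancer [Da] for relaxations of the latter.

### New results

Our first theorem determines exactly which nonlinearities admit spike families at all wells.

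**Theorem 1.** *Assume only (f). The following are equivalent.*

**(a)** *For every $V$, every well at level $m$ carries a spike family.*

**(b)** *The well $\overline{B_1}$ of $V_*(x)=m+\arctan\big((|x|-1)^+\big)$ carries a spike family.*

**(D)** *For some $R>0$, the problem $-\Delta u+mu=f(u)$ in $B_R$, $u=0$ on $\partial B_R$, has a positive radial classical solution.*

In particular, the hypotheses on $f$ in [BJ, ZCZ, Ga] all imply (D), and (D) cannot be weakened.

For the second theorem, consider for a height $\alpha>0$ with $g(\alpha)>0$ the problem
$$u''+\tfrac{N-1}{r}u'+g(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0.\tag{1.4}$$
Its solution $u_\alpha$ is unique on the maximal interval $(0,R_\alpha)$ where $u>0>u'$ (see §2.1). The energy $E=\frac12u'^2+G(u)$ strictly decreases there. We call $\alpha$

- *crossing* if $R_\alpha<\infty$ and $u_\alpha(R_\alpha)=0$;
- *decaying* if $R_\alpha=\infty$ and $u_\alpha\to0$;
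- *trapped* if $E<0$ somewhere in $[0,R_\alpha)$.

In the first two cases $E>0$ on $[0,R_\alpha)$. A *transition interval* is a compact interval $I$ of decaying heights, possibly a point, with the following property: arbitrarily close to $I$ there are heights $\alpha_1<\min I$ and $\alpha_2>\max I$, one crossing and the other trapped.

Call $y$ *regular* if $V$ is $C^1$ near $y$ and $\nabla V(y)\ne0$. A compact set $M\subset\{V=m\}$ is *essential* if it has a bounded open neighbourhood $O$ such that:

**(M1)** every point of $(O\setminus M)\cap\{V=m\}$ is regular;

**(M2)** for every neighbourhood $Q\subset O$ of $M$, inclusion induces a nonzero map
$$H_*(Q\cap\{V\le m\},Q\cap\{V<m\})\to H_*(O,O\cap\{V<m\}).$$

Homology is singular, with $\mathbb Z_2$ coefficients. Wells are essential (use $H_0$). If $m=\max_{\overline O}V>\max_{\partial O}V$, the set of maximum points in $O$ is essential (use $H_N$). In both cases $V$ need only be continuous. Nondegenerate critical points are essential by the Morse lemma.

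**Theorem 2.** *Assume (f).*

1. *If $I$ is a transition interval, then every essential set at level $m$ carries a spike family whose profiles belong to $\{u_\alpha:\alpha\in I\}$.*
2. *A transition interval exists if (D) holds and*
$$g(t)>0\quad\text{whenever }G(t)>0.\tag{B}$$

Condition (B) holds, for example, if $f(t)/t$ is nondecreasing. Proposition 6.1 shows that under (1.3) the profiles at a well can be chosen of least energy. Thus the main theorem of [ZCZ] is recovered in full. We do not address cup-length multiplicity.

We give an application in the range excluded by (1.3). Let $N=3$ and $f(t)=t^5+t^{p-1}$ with $2<p<4$. By Wei and Wu [WW], after rescaling, there is $m_*>0$ such that the Nehari minimum, which equals the mountain pass level, is attained exactly when $m\le m_*$.

**Corollary 3.** *For this $f$ there is $m^*>m_*$ such that, for $0<m<m^*$, every essential set at level $m$ carries two spike families with no profile in common.*

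### Method

Shooting goes back to [BLP]. Near a transition interval, suitable smooth approximations of $f$ have an odd number of decaying solutions, all nondegenerate modulo translations. This gives a nonzero local homology class. If (1.1) had no solution nearby, a deformation would kill that class. Local deformations of this kind originate in [BJ], and treating the position as an extra variable follows [CT]. Since $f$ and $V$ are only continuous, we also need a Sard-type lemma and Brock's continuous symmetrization [Br].

## 2. Radial solutions

We also consider (1.4) with $m$ replaced by a *mass* $a$ close to $m$, and with $f$ replaced by $\tilde f$, where $\sup_{t>0}|\tilde f-f|/t$ is small. We call $(\tilde f,a,\alpha)$ the *data*. Fix $t_0>0$ with $|f(t)|\le mt/4$ on $[0,t_0]$.

### 2.1. The difference of two solutions

Let $u,w$ be radial solutions with masses $a,b$, on an interval where $u',w'<0$. Put $z=u-w$ and $u_s=w+sz$. For a constant $\kappa$, define
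$$p=\int_0^1\frac{f(u_s)-\kappa}{u_s'}\,ds,\qquad k=\int_0^1\frac{(f(u_s)-\kappa)u_s''}{(u_s')^2}\,ds .$$
Then $f(u)-f(w)=(pz)'-pz'+kz$ in distributions. For smooth $f$ this follows from $p'+k=\int_0^1f'(u_s)\,ds$. The general case follows by approximating $f$ uniformly, with $u,w$ fixed.

Set $\zeta=z'+pz$ and $q=a-k-p^2+(N-1)p/r$. We obtain a linear system with continuous coefficients,
$$z'=\zeta-pz,\qquad (r^{N-1}\zeta)'=r^{N-1}\big(p\zeta+qz+(a-b)w\big),\tag{2.1}$$
and hence
$$(r^{N-1}z\zeta)'=r^{N-1}\big(\zeta^2+qz^2+(a-b)wz\big).\tag{2.2}$$

Local solutions of (1.4) exist by Schauder's theorem. They are $C^2$, with $u''(0)=-g(\alpha)/N$. Let $g(\alpha_0)>0$ and $\kappa=f(\alpha_0)$. For every $\delta>0$ there is then $\rho>0$ such that, for solutions with heights near $\alpha_0$ and masses near $m$,
$$|p|\le\delta/r,\qquad |q|\le\delta/r^2\qquad\text{on }(0,\rho].\tag{2.3}$$

Suppose $u,w$ have the same height and mass. Then $S=\sup_{(0,\rho]}(|z|/r^2+|\zeta|/r)$ is finite, and integrating (2.1) gives $S\le2\delta S$. So $z=0$ near $0$, and by (2.1) $z=0$ as long as $u'<0$. This proves uniqueness.

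By the Arzelà–Ascoli theorem, $u_\alpha$ therefore depends continuously on the data in $C^2[0,R]$, whenever $u_\alpha'<0$ on $(0,R]$. We record four consequences.

**(S1)** Being crossing and being trapped are open conditions on the data. For crossing heights, note that $u'(R_\alpha)\neq0$ because $|g(t)|\le C|t|$ near $0$.

**(S2)** If $u_\alpha$ falls below $t_0$ in $(0,R_\alpha)$, then $\alpha$ has one of the three types. Indeed, if $u_\alpha$ tends to $\ell\in(0,t_0)$ at $R_\alpha$, then $E\to G(\ell)<0$.

**(S3)** Decaying solutions with nearby data decay uniformly exponentially, together with their derivatives. This follows by comparison, since $\Delta u\ge mu/2$ where $u\le t_0$. Hence they depend continuously on the data in $H^1$.

**(S4)** Suppose every height in $[\alpha',\alpha'']$ has one of the three types, and one endpoint is crossing and the other trapped. Then $(\alpha',\alpha'')$ contains a transition interval. Its right end is the infimum of the heights in $[\alpha',\alpha'']$ having the type of $\alpha''$. Its left end is the supremum of the smaller heights having the type of $\alpha'$.

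### 2.2. Proof of Theorem 2(2)

Let $u$ be the solution in (D), and let $\alpha_0=u(0)$. Its energy is positive, so $G(\alpha_0)>0$. By (B), $\{G>0\}=(\beta,\infty)$ for some $\beta>t_0$. At any critical point of $u$ we have $G(u)>0$, so $u''<0$. Thus $u'<0$ on $(0,R]$, and $\alpha_0$ is crossing.

For $\alpha>\beta$, the function $r^{N-1}|u_\alpha'|$ increases while $u_\alpha>\beta$. Either $u_\alpha$ reaches $\beta$ at a finite radius $\rho_\alpha$, or $u_\alpha\downarrow\beta$ as $r\to\infty$. The first alternative is open, and $\rho_\alpha$ is continuous. Let $(\alpha_*,\alpha_0]$ be the maximal interval on which it holds, and let $Z$ be the set of crossing or decaying heights in this interval.

*Step 1: $Z$ is relatively closed.* For $\alpha\in Z$, define $s_\alpha>\rho_\alpha$ by $u_\alpha(s_\alpha)=t_0$. We have
$$(r^{2N-2}E)'=(2N-2)r^{2N-3}G(u).$$
Also $|u_\alpha'|\le C$, because $E\le G(\alpha_0)$. Thus $u_\alpha$ stays in $[t_0/2,t_0]$ on an interval of length at least $c>0$. Since $E>0$, and $G\le0$ on $[0,\beta]$, integration from $\rho_\alpha$ gives
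$$c\,s_\alpha^{2N-3}\le\rho_\alpha^{2N-2}u_\alpha'(\rho_\alpha)^2,\qquad\text{and hence}\qquad \rho_\alpha|u_\alpha'(\rho_\alpha)|\ge c_1>0.\tag{2.4}$$

Let $\alpha_n\in Z$ converge to $\alpha>\alpha_*$. By (2.4), $s_{\alpha_n}$ is bounded. A subsequence of $u_{\alpha_n}$ converges to a solution with $E\ge0$ that reaches $t_0$. Its derivative there is nonzero, since $G(t_0)<0$. Hence $E>0$ before that point, and (B) gives $u'<0$ as above. So $u_\alpha$ falls below $t_0$, and $\alpha\in Z$ by (S1) and (S2).

*Step 2: $Z\ne(\alpha_*,\alpha_0]$.* The function $\tau(\alpha)=u_\alpha(\rho_\alpha/2)-\beta$ is positive and continuous. It tends to $0$ as $\alpha\downarrow\alpha_*$. This is clear if $\alpha_*=\beta$, and otherwise follows from $u_{\alpha_*}\downarrow\beta$ and continuous dependence.

Write $\widehat G(t)=G(\beta+t)$. Take a small $\tau_0>0$, put $\gamma=\widehat G(\tau_0)/(2\tau_0)$, and let $\tau$ maximize $\widehat G(t)-\gamma t$ on $[0,\tau_0]$. Then $\tau>0$ and
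$$\widehat G(\tau)-\widehat G(t)\ge\gamma(\tau-t)\qquad(0\le t\le\tau).$$
Choose $\alpha$ with $\tau(\alpha)=\tau$, and set $w=u_\alpha-\beta$ and $\rho=\rho_\alpha$. Integrating $(r^{2N-2}w'^2)'=-2r^{2N-2}(\widehat G(w))'$ from $\rho/2$ gives $w'^2\ge c\gamma(\tau-w)$ on $[\rho/2,\rho]$. Therefore $\rho^2\le C\tau/\gamma$, and so $\widehat G(\tau_0)\le C\tau_0^2/\rho^2$.

The monotonicity of $r^{N-1}|w'|$ gives $|w'(\rho/2)|\le C\tau/\rho$. Hence
$$\tfrac12w'(\rho)^2=E(\rho)\le E(\rho/2)\le C\tau_0^2/\rho^2,$$
with $C$ depending only on $N$. For small $\tau_0$, (2.4) shows that $\alpha\notin Z$.

*Conclusion.* The component of $Z$ containing $\alpha_0$ is a compact interval. By (S2), the heights near its left end have one of the three types, and those outside $Z$ are trapped. Now apply (S4). ∎

### 2.3. Two lemmas near a transition interval

In this subsection $f$ is bounded, so that
$$L_a(u)=\tfrac12\int(|\nabla u|^2+au^2)-\int F(u)$$
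is $C^1$ on $H^1(\mathbb R^N)$. Call $[\alpha_1,\alpha_2]$ *good* if $g>0$ on it, all its solutions $u_\alpha$ fall below $t_0$, and one endpoint is crossing and the other trapped. This property is stable under small changes of $f$ and $m$. A transition interval has arbitrarily small good neighbourhoods.

Fix a good interval and a small $\eta>0$. Let $\Sigma$ be the set of decaying pairs $(a,\alpha)\in[m-\eta,m+\eta]\times[\alpha_1,\alpha_2]$. It is compact by (S1) and (S2). Let $e(a,\alpha)$ be the value of $L_a$ at the corresponding solution.

**Lemma 2.1.** *The set $\{e(m,\alpha):(m,\alpha)\in\Sigma\}$ has measure zero. For every $c$, so does $\{a:e(a,\alpha)=c\text{ for some }(a,\alpha)\in\Sigma\}$.*

*Proof.* It suffices to work near one point of $\Sigma$. Let $u,w$ be solutions with data near that point and masses $a,b$. We claim that, for a fixed large $R$,
$$\|z\|_{H^1}\le CD,\qquad\text{where } z=u-w,\quad D=|a-b|+|z(R)|.\tag{2.5}$$

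Where $u\le t_0$, the inequality $E>0$ and the equation give $u+|u''|\le C|u'|$. The same holds for $w$, and hence for $u_s$. With $\kappa=0$, the coefficients $p,k$ therefore tend to $0$ uniformly as $r\to\infty$. Choose $R$ so that $|p|\le1$ and $m/2\le q\le2m$ on $[R,\infty)$.

Let $A^2=\int_R^\infty r^{N-1}(\zeta^2+z^2)\,dr$. Identity (2.2) gives
$$A^2\le C|z(R)\zeta(R)|+C|a-b|A.$$
System (2.1) on $[R,R+1]$ gives $|\zeta(R)|\le C(A+|a-b|)$. So $A+|\zeta(R)|\le CD$. By Gronwall's inequality, $|z|+|z'|\le C_\rho D$ on $[\rho,R]$.

On $(0,\rho)$, choose $\kappa$ as in (2.3). Integrate (2.2), and use $\zeta^2\ge\frac12z'^2-p^2z^2$ and Hardy's inequality
$$\int_0^\rho r^{N-3}z^2\le C\int_0^\rho r^{N-1}z'^2+C\rho^{N-2}z(\rho)^2 .$$
For small $\delta$ this gives $\|z\|_{H^1(B_\rho)}\le CD$, proving (2.5).

Since $L_a'(u)=0$ and $\Sigma$ is compact, we have, uniformly as $D\to0$,
$$L_a(u)-L_b(w)=\tfrac12(a-b)\int w^2+o(D).$$
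If $a=b=m$, the energies therefore differ by $o(|u(R)-w(R)|)$. If the energies are equal, the masses differ by $o(|u(R)-w(R)|)$. Each set in the lemma is thus locally the image of a bounded subset of $\mathbb R$ under a function $\varphi$ with $\varphi(s)-\varphi(s')=o(|s-s'|)$ uniformly. Such an image has measure zero. ∎

**Lemma 2.2.** *There are smooth functions $\tilde f$, zero on a neighbourhood of $(-\infty,0]$ and constant for large $t$, with $\sup_{t>0}|\tilde f-f|/t$ arbitrarily small and the following property. For mass $m$, the number of decaying heights in $[\alpha_1,\alpha_2]$ is odd. For each corresponding solution $U$, the kernel of $-\Delta+m-\tilde f'(U)$ in $H^1$ is spanned by $\partial_1U,\dots,\partial_NU$.*

*Proof.* Choose a smooth approximation $f_0$ that is constant for large $t$ and vanishes on $(-\infty,3t_1]$, where $0<3t_1<t_0$. Put $f_\tau=f_0+\tau h$, where $h\ge0$ is smooth, nonzero and supported in $[t_1,2t_1]$. Let $\Gamma(r)>0$ be the decaying radial solution of $\Delta\Gamma=m\Gamma$ on $r>0$.

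Given a decaying solution $U$ for $f_0$, choose $R$ with $U(R)<t_1$. For $(\alpha,\tau)$ near $(U(0),0)$, define the smooth function
$$b(\alpha,\tau)=R^{N-1}(u'\Gamma-u\Gamma')(R).$$
Beyond $R$ we have $(u/\Gamma)'=b\,r^{1-N}\Gamma^{-2}$ while $u$ decreases. So $\alpha$ is crossing, decaying or trapped according as $b<0$, $b=0$ or $b>0$. At $(U(0),0)$,
$$\partial_\tau b=-\int_0^R r^{N-1}h(U)\Gamma\,dr<0.$$
Thus $\{b=0\}$ is locally a smooth graph $\tau=\tau(\alpha)$.

By compactness and Sard's theorem, for almost every small $\tau$ we have $\partial_\alpha b\ne0$ at all decaying heights of $\tilde f=f_\tau$. These heights are then finite in number, and the type switches at each of them. Hence their number is odd.

The condition $\partial_\alpha b\neq0$ says that the regular radial solution $\partial_\alpha u$ of the linearized equation does not decay. So the radial kernel is trivial. On spherical harmonics of degree one, $U'<0$ is the lowest eigenfunction, with eigenvalue $0$. On higher harmonics the operator is therefore positive. ∎

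## 3. Symmetry, and the necessity of (D)

We use the following results of Brock [Br]; they are collected in [CWZ, §2]. Let $w\ge0$ be Lipschitz, supported in $B_R$, and $C^1$ on $\{w>0\}$. For each direction, its continuous Steiner symmetrization $(w^t)_{t\ge0}$ has these properties.

- The function $w^t$ is Lipschitz, supported in $B_R$ and equimeasurable with $w$. Moreover $|w^t-w|\le\operatorname{Lip}(w)Rt$.
- Symmetrization commutes with nondecreasing truncations. It does not increase $\int|\nabla w|^2$, nor $\int Ww^2$ for radial nondecreasing $W$.
- ([Br, Theorems 6.1 and 6.2].) Suppose $\int|\nabla w|^2-\int|\nabla w^t|^2=o(t)$ in every direction. Then each component of $\{w>0,\ \nabla w\ne0\}$ is an annulus $\{r_1<|x-z|<r_2\}$ with $r_1\ge0$. On it, $w$ is radial about $z$ and strictly decreasing. In the inner ball, $w$ is at least its value on the inner sphere.

**Lemma 3.1.** *Let $W\ge m/2$ be bounded, continuous, radial and nondecreasing. Let $u>0$ be a $C^1$ solution of $-\Delta u+Wu=f(u)$ that tends to $0$ at infinity. Then there are $z\in\mathbb R^N$ and $r_0\ge0$ such that:*

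- *on $\{|x-z|>r_0\}$, $u$ is radial about $z$, with negative radial derivative;*
- *$\nabla u=0$ on $\{|x-z|=r_0\}$;*
- *$u\ge u|_{\{|x-z|=r_0\}}>t_0$ on $\{|x-z|\le r_0\}$.*

*Proof.* Both $u$ and $\nabla u$ decay exponentially. For small $\delta>0$, the function $w=(u-\delta)^+$ is supported in $B_{R_\delta}$ with $R_\delta\le C|\log\delta|$. Put
$$D_\delta(t)=\int|\nabla w|^2-\int|\nabla w^t|^2.$$
Splitting $w$ at height $\delta_0-\delta$ shows, as in [CWZ], that $0\le D_{\delta_0}\le D_\delta$ for $\delta<\delta_0$.

By Kato's inequality, $\Delta w=1_{\{u>\delta\}}\Delta u+\mu_\delta$ with a measure $\mu_\delta\ge0$. Its mass is $\int_{\{u\le\delta\}}\Delta u\le C\delta^{1/2}$. With $h(s)=f(s+\delta)-f(\delta)$, convexity gives
$$\tfrac12D_\delta(t)\le\langle\Delta w,w^t-w\rangle\le\int\big(Ww-h(w)\big)(w^t-w)+CtR_\delta(\delta R_\delta^N+\delta^{1/2}).$$
Here $\int Ww(w^t-w)\le\frac12\int W((w^t)^2-w^2)\le0$. If $H$ is the primitive of $h$ with $H(0)=0$, then
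$$\int h(w)(w^t-w)=\int\big(H(w^t)-H(w)\big)+o(t)=o(t).$$
Letting $t\to0$ and then $\delta\to0$, we find $D_{\delta_0}(t)=o(t)$ for every small $\delta_0$. So Brock's decomposition applies to all these truncations.

Take a closed ball $B\supset\{u\ge t_0\}$ and a point $x$ with $\nabla u(x)\ne0$ and $u(x)<\min_Bu$. For small $\delta$, $x$ lies in one of the annuli. This annulus grows as $\delta$ decreases, and its centre $z$ does not change.

The sphere through $x$ centred at $z$ misses $B$. It encloses a local maximum of $u$, which lies in $B$ because $\Delta u>0$ where $u\le t_0$. So the sphere encloses $B$. For $r\ge|x-z|$ we deduce
$$\int_{\partial B_r(z)}\partial_ru=-\int_{\mathbb R^N\setminus B_r(z)}\Delta u<0.$$
The outer boundary of the annulus therefore does not consist of critical points, so $u=\delta$ there. Letting $\delta\to0$ gives the asserted symmetry. Finally, the flux through the inner sphere is zero, so $\Delta u$ cannot be positive everywhere outside it. Hence $u>t_0$ on that sphere. ∎

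**Corollary 3.2.** *Let $f$ be bounded and $\alpha$ decaying. Suppose $L_{a_n}'(u_n)=0$, $a_n\to m$, and $u_n\to u_\alpha$ in $H^1$. Then, for large $n$, $u_n$ is a translate of a decaying solution with mass $a_n$, and the heights tend to $\alpha$.*

*Proof.* The $u_n$ are positive and converge uniformly and in $C^1_{\rm loc}$. Their critical points with $u_n>t_0$ therefore tend to $0$. So the balls $B_{r_0}(z)$ of Lemma 3.1 shrink to $0$, and $\Delta u_n<0$ on them. Since the boundary flux vanishes, $r_0=0$. ∎

### Proof of (b) ⇒ (D)

Suppose first that (B) fails, so that $G(T)>0\ge g(T)$ for some $T>0$. Replace $f$ by $f(\min(t,T))$ and minimize $L_m$ over radial functions in $H_0^1(B_R)$. The functional is coercive. For large $R$ its minimum is negative, as one sees from a function equal to $T$ on $B_{R-1}$. By the maximum principle, a minimizer satisfies $0<u\le T$ in $B_R$. This gives (D).

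Now assume (B). Apply Lemma 3.1 to $u=v_\varepsilon(\varepsilon\,\cdot)$ and $W=V_*(\varepsilon\,\cdot)$. The equation shows that $W$ is radial about $z$ near infinity, so $z=0$. By (1.2), the set $\{u\ge t_0\}\supset\overline{B_{r_0}}$ has diameter bounded independently of $\varepsilon$. Fix $\varepsilon$ so small that $r_0<R:=1/\varepsilon$ and $t_1:=u(R)<t_0$.

Beyond $R$, regard $r$ and $Y=\frac12r^{2N-2}u'^2$ as functions of $s=t_1-u\in[0,t_1)$. With $t=t_1-s$, they satisfy
$$r_s=r^{N-1}(2Y)^{-1/2},\qquad -Y_s=r^{2N-2}\big(W(r)t-f(t)\big).$$
Let $(\tilde r,\tilde Y)$ solve the same initial value problem with $m$ in place of $W$. That system is locally Lipschitz and cooperative in $(r,-Y)$, because $mt-f(t)>0$.

Since $W>m$ beyond $R$, Kamke's comparison theorem gives $\tilde r\le r$ and $\tilde Y\ge Y$ on all of $[0,t_1)$. The equations then show that $\tilde Y-Y$ is strictly increasing. So $\tilde Y$ is bounded away from $0$.

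This defines a decreasing continuation $\tilde u$ of $u|_{[r_0,R]}$ that solves the ODE in (1.4) and tends to $0$. It reaches $0$ at a finite radius, since otherwise exponential decay would give $\tilde Y\to0$. Hence its energy is positive, and $G(u(r_0))>0$.

By (B), $-\Delta u=g(u)>0$ in $B_{r_0}$. The boundary flux vanishes, so $r_0=0$. Thus $\tilde u$ is the solution required in (D). ∎

## 4. A deformation

In this section $f$ is bounded and $M,O$ satisfy (M1). Let $K\subset H^1$ be a nonempty compact set of positive, radial, nonincreasing solutions of $-\Delta U=g(U)$. Put $V_0=\frac12\inf V$.

### 4.1. Setting and compactness

Let $\psi=e^{-|x|^2}$ and $X=\{u\in H^1:\int u\nabla\psi=0\}$. For $U\in K$, the convolution $U*\psi$ has its only critical point at $0$. So $U(\cdot-z)\in X$ exactly when $z=0$. The same holds for any positive, radial, nonincreasing $H^1$ function. The matrix $(\int\partial_i\psi\,\partial_jU)$ is a positive multiple of the identity.

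Write $\mathcal N_r=\{u\in X:\operatorname{dist}(u,K)<r\}$ and $\mathcal N=\overline{\mathcal N_{5d}}$. The set $\mathcal N$ is weakly compact. Put
$$\omega(t)=\sup_{0<s\le|t|}|f(s)|/s\le V_0/8+C|t|^{4/(N-2)}.$$
There are $R_1,\mu>0$ such that the following hold for all small $d$ and all $u\in\mathcal N$. The matrix $(\int\partial_i\psi\,\partial_ju)$ is invertible, $\int u^2\ge2\mu$, and, by the Hölder and Sobolev inequalities,
$$\int\omega(u)\varphi^2\le\tfrac14\int(|\nabla\varphi|^2+V_0\varphi^2)\qquad\text{if }\varphi\in H^1,\ \varphi=0\text{ on }B_{R_1}.\tag{4.1}$$
For bounded continuous $W\ge V_0$, define $L_W$ as $L_a$, with $W(x)$ in place of $a$.

**Lemma 4.1.** *Let $W_k,W$ be such potentials, with $W_k\to W$ locally uniformly. Let $u_k\in\mathcal N$ satisfy $(L_{W_k}|_X)'(u_k)\to0$. Then a subsequence converges in $H^1$ to a critical point $u$ of $L_W|_X$, and $L_{W_k}(u_k)\to L_W(u)$ along it.*

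*Proof.* We have $L_{W_k}'(u_k)=\lambda_k\cdot\nabla\psi+o(1)$ in $H^{-1}$. Testing with fixed compactly supported functions shows that $\lambda_k$ is bounded. Now test with $\eta^2u_k$, where $\eta=0$ on $B_R$, $\eta=1$ outside $B_{2R}$, and $R\ge R_1$. By (4.1),
$$\int_{|x|>2R}(|\nabla u_k|^2+W_ku_k^2)\le CR^{-2}+o(1).$$
Strong local convergence follows from Rellich's theorem, by testing with a cutoff of $u_k-u$. ∎

Consider the following statement.

**(P)** For every neighbourhood $Q$ of $M$ and all small $\varepsilon$, there are $y\in\overline Q$ and a positive $u\in\mathcal N$ solving $-\Delta u+V(y+\varepsilon x)u=f(u)$.

Such a $u$ satisfies $-\Delta u+V_0u\le f(u)\le Cu$. By the local maximum estimate, $u$ is uniformly bounded. If $d$ is small, the same estimate gives $f(u)\le V_0u/2$ outside a fixed ball. So comparison gives $u\le Ce^{-c|x|}$. These constants remain valid when $d$ or $K$ shrinks.

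Suppose (P) holds for all small $d$. A diagonal choice gives $(y_\varepsilon,u_\varepsilon)$ with $\operatorname{dist}(y_\varepsilon,M)\to0$ and $\operatorname{dist}(u_\varepsilon,K)\to0$, in $H^1$ and hence uniformly. Therefore
$$v_\varepsilon(x)=u_\varepsilon\big((x-y_\varepsilon)/\varepsilon\big)\tag{4.2}$$
is a spike family whose profiles are translates of elements of $K$.

### 4.2. What happens if (P) fails

Put $\Lambda(y,u)=L_{V(y)}(u)$.

**Proposition 4.2.** *Suppose (P) fails. Let $c\in\mathbb R$ satisfy:*

**(H1)** *$L_m|_X$ has no critical point at level $c$ in $\mathcal N\setminus\mathcal N_d$;*

**(H2)** *for almost every $a\in V(O)$ near $m$, $L_a|_X$ has no critical point at level $c$ in $\mathcal N$.*

*Then there are a neighbourhood $Q_c\subset O$ of $M$ and $\delta_c>0$ with the following property. Let $A\subset Q_c\times\mathcal N_{2d}$ be compact with $\Lambda\le c+\delta_c$ on $A$, and let $\sigma>0$. Then there is a homotopy $h_t:A\to O\times\mathcal N_{4d}$, $0\le t\le1$, with*
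$$h_0=\mathrm{id},\qquad\Lambda\circ h_t\le\Lambda+\sigma,\qquad\Lambda\circ h_1\le c-\delta_c.$$

*Proof.* **Step 1: functionals without critical points.** Take an open $Q\subset O$ containing $M$ and a sequence $\varepsilon_n\to0$ for which no solution as in (P) exists. Let $V_n=\min(V,k_n)$ with $k_n>\max_{\overline O}V$, and set
$$J_n(y,u)=L_W(u),\qquad W=V_n(y+\varepsilon_n\,\cdot),\qquad (y,u)\in\mathbb R^N\times X.$$
Moving the translation onto $u$ shows that $J_n$ is $C^1$, with
$$\nabla_yJ_n=-\varepsilon_n^{-1}\int Wu\nabla u.\tag{4.3}$$
If $\partial_uJ_n=0$, then $u\in H^2$ and
$$-\Delta u+Wu-f(u)=\lambda\cdot\nabla\psi.\tag{4.4}$$
If also $\nabla_yJ_n=0$ and $u\in\mathcal N$, testing with $\partial_ju$ gives $\lambda=0$. The same argument shows that critical points of $L_a|_X$ in $\mathcal N$ are critical points of $L_a$.

We can choose $k_n$ so that $J_n$ has no critical point in $\overline Q\times\mathcal N$. Otherwise, for some fixed $n$, a weak limit as $k_n\to\infty$ would be a solution as in (P).

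**Step 2: gradient bounds.** Choose an open $Q'\supset M$ with $\overline{Q'}\subset Q$. By (M1), (H1), (H2) and Lemma 4.1, there are $a_-<m<a_+$ such that:

- all points of $\partial Q'\cap\{a_-\le V\le a_+\}$ are regular;
- for $a\in[a_-,a_+]$, $L_a|_X$ has no critical point at level $c$ in $\mathcal N\setminus\mathcal N_d$;
- for $a\in\{a_-,a_+\}\cap V(O)$, it has none at level $c$ in $\mathcal N$.

Put $Q_c=Q'\cap\{a_-<V<a_+\}$. Each point of $\partial Q_c$ is regular or satisfies $V=a_\pm$. Define
$$S_n=\{(y,u):\operatorname{dist}(y,Q_c)\le2\nu,\ u\in\mathcal N,\ |J_n(y,u)-c|\le\nu\}.$$
We claim that, for some small $\nu>0$ and all large $n$, the following hold on $S_n\subset Q\times\mathcal N$:

1. if $u\notin\mathcal N_d$, then $\|\partial_uJ_n\|>\nu$;
2. if $\operatorname{dist}(y,\partial Q_c)\le2\nu$ and $\partial_uJ_n=0$, then $|\nabla_yJ_n|>\nu$.

Otherwise take counterexamples $(y_n,u_n)$ along a subsequence, with $\nu\to0$. By Lemma 4.1 we may assume they converge to $(y,u)$, where $u$ is a critical point of $L_{V(y)}|_X$ at level $c$. This is impossible for assertion 1.

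For assertion 2, it forces $y\in\partial Q_c$ to be regular. Let $\varphi$ be a cutoff equal to $1$ near $0$, with small support. Split (4.3) using $\varphi(\varepsilon_nx)$. After integration by parts, the inner part is
$$\tfrac12\int\big[\nabla(\varphi V(y_n+\cdot))\big](\varepsilon_nx)\,u_n^2\,dx\ \longrightarrow\ \tfrac12\nabla V(y)\int u^2\ne0.$$
In the outer part, substitute $Wu_n$ from (4.4) and integrate by parts. The multipliers are bounded and $\psi$ is Gaussian, so for some $r>0$ this part is at most
$$C\int_{|x|>r/\varepsilon_n}(|\nabla u_n|^2+u_n^2)+o(1)=o(1).$$
This contradicts $\nabla_yJ_n(y_n,u_n)\to0$, and the claim follows.

**Step 3: a flow.** Fix a large $n$. By Lemma 4.1 and Steps 1 and 2, there is $\nu_n\in(0,\nu)$ with the following property. At points of $S_n$ where $\|\partial_uJ_n\|\le\nu_n$, we have $|\nabla_yJ_n|>\nu_n$, and even $|\nabla_yJ_n|>\nu$ if $\operatorname{dist}(y,\partial Q_c)\le2\nu$.

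At these points choose the vector $(-\nabla_yJ_n/|\nabla_yJ_n|^2,0)$. At the other points of $S_n$ choose $(0,-\nabla_uJ_n/\|\nabla_uJ_n\|^2)$. A fine partition of unity gives a bounded, locally Lipschitz field $Z=(Z_y,Z_u)$ near $S_n$ such that
$$J_n'Z\le-\tfrac12,\qquad |Z_y|\le1/\nu\ \text{ if }y\notin Q_c,\qquad\|Z_u\|\le1/\nu\ \text{ if }u\notin\mathcal N_{2d}.$$
Fix $\delta=\delta_c>0$ with $10\delta<\nu\min(\nu,d,1)$. Multiply $Z$ by a cutoff equal to $1$ for $J_n\ge c-2\delta$ and to $0$ for $J_n\le c-3\delta$. Let $\phi_t$ be the resulting flow.

Consider an orbit starting in $Q_c\times\mathcal N_{2d}$ with $J_n\le c+2\delta$. It loses at most $5\delta$ of energy. So $y$ travels at most $10\delta/\nu$ outside $Q_c$, and $u$ travels at most $10\delta/\nu$ outside $\mathcal N_{2d}$. The orbit therefore exists for all $t\ge0$ and stays in $O\times\mathcal N_{3d}$. At time $8\delta$ it satisfies $J_n\le c-2\delta$.

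**Step 4: comparison with $\Lambda$.** Let $R=\varepsilon_n^{-1/2}$. Choose nonnegative cutoffs with $\chi^2+\eta^2=1$, $\chi=1$ on $B_R$, $\chi=0$ outside $B_{2R}$, and $|\nabla\chi|+|\nabla\eta|\le C/R$. Let $\Pi:H^1\to X$ be a fixed projection whose kernel consists of compactly supported functions. Define $T_n:X\to X$ by $T_nu=\Pi(\chi u)$.

Then $\|T_nu-\chi u\|\le o(1)\|u\|$, $\|T_n\|\le1+o(1)$, and $T_n\to\mathrm{id}$ uniformly on compact sets. In particular $T_n\mathcal N_{3d}\subset\mathcal N_{4d}$ for large $n$. Since $\varepsilon_nR\to0$, we have, uniformly on $O\times\mathcal N$,
$$\Lambda(y,T_nu)=J_n(y,T_nu)+o(1)=L_W(\chi u)+o(1).$$
Moreover $|F(u)-F(\chi u)|\le\frac12\omega(u)(\eta u)^2$. By (4.1),
$$L_W(u)\ge L_W(\chi u)+\tfrac12\int\big(|\nabla(\eta u)|^2+(V_0-\omega(u))(\eta u)^2\big)-CR^{-2}\ge L_W(\chi u)-CR^{-2}.$$
Hence $\Lambda(y,T_nu)\le J_n(y,u)+o(1)$, uniformly on $O\times\mathcal N$.

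Let $T_n$ act on the second component of $(y,u)$. Given $A$ and $\sigma$, take $n$ large. First deform the identity linearly to $T_n^2$. Then follow $T_n\circ\phi_t\circ T_n$ for $0\le t\le8\delta$. This homotopy has the required properties. ∎

## 5. Existence

### Proof of Theorem 2(1)

Make $f$ constant above $\max I+1$. Let $[\alpha_1,\alpha_2]$ be a small good neighbourhood of $I$, and let $K$ be the set of decaying solutions with heights in it. It suffices to prove (P) for all small $d$. Indeed, we can then shrink $[\alpha_1,\alpha_2]$ to $I$ in the diagonal choice (4.2). Uniform convergence shows that the resulting solutions stay below the truncation level.

Suppose (P) fails, and write $L=L_m|_X$.

**Step 1: narrow energy windows.** By Corollary 3.2, for $d$ small and $a$ near $m$, every critical point of $L_a|_X$ in $\mathcal N$ is a decaying solution centred at $0$, with height in $(\alpha_1,\alpha_2)$. So the critical set of $L$ in $\mathcal N$ is $K$. By Lemma 4.1, $\|L'\|\ge2\nu_0>0$ on $\mathcal N\setminus\mathcal N_d$. By Lemma 2.1, Proposition 4.2 applies at every level $c$.

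Cover $[\min L(K)-1,\max L(K)+1]$ by finitely many intervals $(c-\delta_c/2,c+\delta_c/2)$. Let $Q_*$ be the intersection of the corresponding sets $Q_c$, and put $O^-=O\cap\{V<m\}$. By (M2) there is a chain $\xi$ in $Q_*\cap\{V\le m\}$ representing a nonzero class in $H_*(O,O^-)$. Choose $\eta>0$ such that $V\le m-\eta$ on the support of $\partial\xi$.

The compact set $L(K)$ has measure zero. We can therefore choose $c_0<\dots<c_l$ outside $L(K)$ such that:

- $L(K)\subset(c_0,c_l)$;
- each $[c_{i-1},c_i]$ lies in one of the covering intervals;
- $c_i-c_{i-1}<\min(\eta\mu,\nu_0d/2)$.

Fix $\sigma>0$ such that $10\sigma$ is smaller than $\nu_0d$, the finitely many $\delta_c$, all gaps $c_i-c_{i-1}$, and all distances $\operatorname{dist}(c_i,L(K))$.

**Step 2: a Morse function.** Take $\tilde f$ from Lemma 2.2. Let $\Phi$ be the corresponding $C^2$ functional with mass $m$, restricted to $X$. As $\tilde f\to f$, we have $\Phi\to L$ in $C^1(\mathcal N)$. So we may assume that $|\Phi-L|<\sigma$ on $\mathcal N$ and $\|\Phi'\|\ge\nu_0$ on $\mathcal N\setminus\mathcal N_d$. The proof of Lemma 4.1 gives the Palais–Smale condition for $\Phi$ on $\mathcal N$.

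As $\tilde f\to f$, the critical points of $\Phi$ in $\mathcal N$ approach $K$, in $H^1$ and uniformly. So we may assume that their values lie within $\sigma$ of $L(K)$. They are positive solutions for the smooth nonlinearity $\tilde f$, hence radial and decreasing by [GNN]. They are centred at $0$ because they lie in $X$. Conversely, by (S1)–(S3), all decaying solutions for $\tilde f$ with heights in $[\alpha_1,\alpha_2]$ lie in $\mathcal N_d$.

Thus $\Phi$ has an odd number of critical points in $\mathcal N$. Each of them, $U$, is nondegenerate, because $X$ is complementary to $\operatorname{span}\{\partial_jU\}$. Some window $(c_-,c_+)=(c_{i-1},c_i)$ contains the values of an odd number of them.

**Step 3: a nonzero class.** Put $P^\pm=\{u\in\mathcal N_{4d}:\Phi<c_\pm+3\sigma\}$. Consider the negative gradient flow of $\Phi$, multiplied by a cutoff that vanishes exactly where $\Phi\le c_--\sigma$. An orbit starting in $P^+$ loses less than $\nu_0d$ of energy. So it travels less than $d$ outside $\mathcal N_d$.

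Let $\Omega_1$ and $\Omega_2$ be the unions of the forward orbits starting in $\mathcal N_d\cap\{\Phi<c_+\}$ and in $P^+$, respectively. These sets are open and forward invariant, with $\Omega_1\subset\mathcal N_{2d}$ and $\Omega_2\subset\mathcal N_{5d}$. The set $\Omega_1$ contains all critical points in $\mathcal N$ below level $c_++3\sigma$.

By the Morse relations (see [Ch]), the pair $(\Omega_1,\Omega_1\cap\{\Phi<c_-\})$ has odd Euler characteristic. So it carries a relative cycle $z$ with nonzero class.

Let $\Omega^-=\Omega_2\cap\{\Phi<c_-\}$. By excision, $z$ remains nonzero in $H_*(\Omega_1\cup\Omega^-,\Omega^-)$. Each orbit in $\Omega_2$ enters $\Omega^-$ or accumulates at a critical point. Hence the flow carries every compact pair in
$$(\Omega_2,\ \Omega_2\cap\{\Phi<c_-+3\sigma\})\tag{5.1}$$
into the forward invariant open pair $(\Omega_1\cup\Omega^-,\Omega^-)$. So $z$ remains nonzero in (5.1). The inclusion of $(\Omega_1,\Omega_1\cap\{\Phi<c_-\})$ into (5.1) factors through $(P^+,P^-)$. Therefore $[z]\ne0$ in $H_*(P^+,P^-)$.

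**Step 4: contradiction.** Set
$$\mathcal X^\pm=(O\times P^\pm)\cup(O^-\times\mathcal N_{4d}).$$
By excision and the Künneth formula,
$$H_*(\mathcal X^+,\mathcal X^-)\cong H_*(O,O^-)\otimes H_*(P^+,P^-).$$
So $[\xi\times z]\ne0$ in $H_*(\mathcal X^+,\mathcal X^-)$.

We have $\Lambda(y,u)=L(u)+\frac12(V(y)-m)\int u^2$. Hence every point of $O\times\mathcal N_{4d}$ with $\Lambda<c_\pm+2\sigma$ belongs to $\mathcal X^\pm$.

Write $|\cdot|$ for the support of a chain, and let
$$A=|\xi|\times|z|,\qquad A_0=(|\partial\xi|\times|z|)\cup(|\xi|\times|\partial z|).$$
On $A$ we have $\Lambda<c_++\sigma$. On $A_0$ we have $\Lambda<c_-+\sigma$, where for $|\partial\xi|\times|z|$ we use $c_+-\eta\mu<c_-$.

Apply Proposition 4.2 at a level $c$ whose covering interval contains $[c_-,c_+]$. We obtain a homotopy of pairs $h_t:(A,A_0)\to(\mathcal X^+,\mathcal X^-)$ that starts at the inclusion and has $h_1(A)\subset\mathcal X^-$. So $[\xi\times z]=0$, a contradiction. ∎

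### Proof of Theorem 1

The implication (a) ⇒ (b) is trivial, and (b) ⇒ (D) was proved in §3. Assume (D). If (B) holds, Theorem 2 gives (a).

Otherwise $G(T)>0\ge g(T)$ for some $T>0$. Apply Theorem A to $f(\min(t,T))$. For small $\varepsilon$ the maximum point $x_\varepsilon$ lies in $O$, where $V\ge m$. If $v_\varepsilon(x_\varepsilon)>T$, then $\varepsilon^2\Delta v_\varepsilon>mT-f(T)\ge0$ near $x_\varepsilon$, which is impossible. So $v_\varepsilon\le T$, and $v_\varepsilon$ solves (1.1). ∎

## 6. Critical growth

Let $P(u)=\frac{N-2}2\int|\nabla u|^2-N\int G(u)$, and let $\mathcal P=\{u\in H^1\setminus\{0\}:P(u)=0\}$ be the Pohozaev manifold.

**Proposition 6.1.** *Assume (f) and $0\le f(t)\le C(t+t^{2^*-1})$. Suppose that the minimizers of $L_m$ on $\mathcal P$ are the translates of the elements of a set $K$ as in §4, and that $K$ is bounded in $L^\infty$. Then every well at level $m$ carries a spike family whose profiles are minimizers.*

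Under (1.3), the minimizers are the least energy solutions, and these hypotheses hold by [ZZ1] and [ZCZ, Proposition 2.1].

*Proof.* Let $c=\min_{\mathcal P}L_m$. As in [Ga], use the truncation $\hat f=\min(f,k)$, with $k$ so large that $\hat f=f$ up to height $1+\sup_K\|U\|_\infty$. Hats denote the corresponding functionals. If $u\ne0$ and $\hat P(u)=0$, then
$$\hat L_m(u)=\max_{s>0}\hat L_m(u(\cdot/s))\ge\max_{s>0}L_m(u(\cdot/s))\ge c.\tag{6.1}$$
If $\hat L_m(u)=c$, then $\int\hat F(u)=\int F(u)$, so $u$ is a minimizer on $\mathcal P$. With Pohozaev's identity, this gives (H1). In the same way, nonzero critical points of $\hat L_a$ with $a>m$ have energy greater than $c$. This gives (H2).

Suppose (P) fails. Fix $y\in M$ and $U\in K$, and let $A=\{(y,U(\cdot/s)):|s-1|\le\rho\}$ with $\rho$ small. On this path $\hat L_m\le c$. At its two ends $\hat L_m<c$, and $\hat P$ has opposite signs.

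Apply Proposition 4.2 with small $\sigma$. Since $V\ge m$ on $O$, the ends stay in $\{\hat L_m<c\}$ during the homotopy. By (6.1) they keep their signs of $\hat P$. The final path thus meets $\{\hat P=0\}$ while lying in $\{\hat L_m<c\}$, contradicting (6.1). So (P) holds, and (4.2) gives the family. By uniform convergence it solves the untruncated equation. ∎

### Proof of Corollary 3

Here (B) holds, and every height has one of the three types. Indeed, a positive limit $\ell$ of $u_\alpha$ at $R_\alpha$ satisfies $g(\ell)\le0$, and hence $G(\ell)<0$. Heights just above the positive zero of $g$ are trapped.

We show that large heights are also trapped, using identities in the style of [AP, BN]. Let $u=u_\alpha$ be crossing or decaying, with $\alpha$ large. The function
$$Q_1=\tfrac12r^3u'^2+\tfrac12r^2uu'+\tfrac16r^3ug(u)$$
satisfies $Q_1'=\frac16r^3|u'|\big((6-p)u^{p-1}-4mu\big)$. It starts at $0$, first increases, then decreases, and has a nonnegative limit at $R_\alpha$. So $Q_1\ge0$.

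Since $\big(-u'/(ru^3)\big)'=6Q_1/(ru)^4$, we get $-u'/(ru^3)\ge g(\alpha)/(3\alpha^3)$. Integrating,
$$u\le C\min\{\alpha,(\alpha r)^{-1}\}.\tag{6.2}$$

Next put $v=ru$, $k=2\sqrt m$, $\varphi=(1-e^{-kr})/k$, and
$$Q_2=\varphi\big(\tfrac12v'^2+r^2G(u)\big)-\tfrac12\varphi'vv'+\tfrac14\varphi''v^2 .$$
Then $Q_2(0)=0$, $Q_2$ has a nonnegative limit at $R_\alpha$, and
$$Q_2'=\tfrac23(r\varphi'-\varphi)ru^6+\Big(\big(\tfrac12+\tfrac1p\big)r\varphi'-\big(1-\tfrac2p\big)\varphi\Big)ru^p .$$
Since $\varphi-r\varphi'\ge\frac k2r^2e^{-kr}$, it follows that
$$\frac k3\int_0^{R_\alpha}e^{-kr}r^3u^6\,dr\le\int_0^{R_\alpha}e^{-kr}r^2u^p\,dr.\tag{6.3}$$

For $r\le\alpha^{-2}$ we have $u\ge\alpha-g(\alpha)r^2/6\ge\alpha/2$. So the left side of (6.3) is at least $c\alpha^{-2}$. Since $p<4$, we can choose $s\in(\frac12,1)$ with $s(p-2)<1$. By (6.2),
$$r^2u^p\le C\alpha^{-2}(\alpha^{1-2s}r^{-s})^{p-2}.$$
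So the right side of (6.3) is $o(\alpha^{-2})$. This is impossible for large $\alpha$, so large heights are trapped.

Now let $m\le m_*$. Dilation paths show that the mountain pass level is at most $\inf_{\mathcal P}L_m$. So the Nehari minimizer of [WW] also minimizes $L_m$ on $\mathcal P$. All minimizers on $\mathcal P$ are positive solutions, by the usual scaling argument, and they are radial and decreasing up to translation by [GNN]. Their heights are bounded, as just shown. By (S1) and (S3), the centred minimizers form a compact set.

Proposition 6.1 and Theorem 1 now give (D), and hence a crossing height. By (S1), a crossing height $\alpha_0$ exists for all $m\in(0,m^*)$, with some $m^*>m_*$.

By (S4), there is one transition interval below $\alpha_0$ and another above it. Theorem 2 gives the two families. ∎

## References

[AP] F. V. Atkinson, L. A. Peletier, Emden–Fowler equations involving critical exponents, *Nonlinear Anal.* 10 (1986).

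[BJ] J. Byeon, L. Jeanjean, Standing waves for nonlinear Schrödinger equations with a general nonlinearity, *Arch. Ration. Mech. Anal.* 185 (2007); erratum, 190 (2008).

[BLP] H. Berestycki, P.-L. Lions, L. A. Peletier, An ODE approach to the existence of positive solutions for semilinear problems in $\mathbb R^N$, *Indiana Univ. Math. J.* 30 (1981).

[BN] H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, *Comm. Pure Appl. Math.* 36 (1983).

[Br] F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, *Proc. Indian Acad. Sci. Math. Sci.* 110 (2000).

[BT] J. Byeon, K. Tanaka, Semi-classical standing waves for nonlinear Schrödinger equations at structurally stable critical points of the potential, *J. Eur. Math. Soc.* 15 (2013).

[Ch] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser, 1993.

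[CJT] S. Cingolani, L. Jeanjean, K. Tanaka, Multiplicity of positive solutions of nonlinear Schrödinger equations concentrating at a potential well, *Calc. Var. PDE* 53 (2015).

[CT] S. Cingolani, K. Tanaka, A deformation theory in augmented spaces and concentration results for NLS equations around local maxima, in *Recent Advances in Mathematical Analysis*, Birkhäuser, 2023.

[CWZ] D. Cao, J. Wei, W. Zhan, Symmetry in Serrin-type overdetermined problems, arXiv:2506.02423.

[Da] E. N. Dancer, Peak solutions without non-degeneracy conditions, *J. Differential Equations* 246 (2009).

[DPR] P. d'Avenia, A. Pomponio, D. Ruiz, Semiclassical states for the nonlinear Schrödinger equation on saddle points of the potential via variational methods, *J. Funct. Anal.* 262 (2012).

[Ga] M. Gallo, Multiplicity and concentration results for local and fractional NLS equations with critical growth, arXiv:2101.00448.

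[GNN] B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$, *Adv. Math. Suppl. Stud.* 7A (1981).

[WW] J. Wei, Y. Wu, On some nonlinear Schrödinger equations in $\mathbb R^N$, arXiv:2112.04746.

[Z] C. Zhang, A new approach to solving singularly perturbed NLS at local potential maxima, arXiv:2404.11362.

[ZCZ] J. Zhang, Z. Chen, W. Zou, Standing waves for nonlinear Schrödinger equations involving critical growth, *J. London Math. Soc.* 90 (2014); arXiv:1209.3074.

[ZZ1] J. Zhang, W. Zou, A Berestycki–Lions theorem revisited, *Commun. Contemp. Math.* 14 (2012).

[ZZ2] J. Zhang, W. Zou, Solutions concentrating around the saddle points of the potential for critical Schrödinger equations, *Calc. Var. PDE* 54 (2015).
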